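\documentclass[11pt,reqno]{amsart}

\usepackage[english]{babel}
\usepackage{amsthm,amsmath,amssymb,stmaryrd}
\usepackage{hyperref}
\usepackage[left=2.4cm,right=2.4cm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\providecommand{\DD}{\mathsf{D}}
\providecommand{\dd}{\mathsf{d}}
\providecommand{\ZZ}{\mathbb{Z}}
\providecommand{\FF}{\mathbb{F}}

\begin{document}
\title[The Davenport constant in fixed rank]{The Davenport constant in fixed rank:\\ a converse to Olson's theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Given a finite abelian group $H$ and integers $n$ and $r$, we study the Davenport constant of the group $G$ whose $r$ invariant factors are those of $H$, completed with ones, multiplied by $n$.
If $H$ is a $p$-group, then in every rank the classical formula $\DD(G)=\DD^*(G)$ holds for infinitely many $n$.
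We prove that, for any other group $H$ and in any large enough rank, it fails for every $n\geq 2$, and even fails asymptotically.
More precisely, if $|H|$ has $\omega\geq 2$ distinct prime divisors, then $\DD(G)-\DD^*(G)\geq c\,n(\log r/\log\log r)^{\omega-1}$ for all $n \geq 2$ and $r\geq r_0$, where $c>0$ and $r_0$ depend on $H$ only.
In particular, Girard's asymptotic theorem for $C_n^r$ does not extend to $C_n^{r-1}\oplus C_{6n}$.
\end{abstract}

\subjclass[2020]{Primary: 11B75; Secondary: 11B30, 20K01}
\keywords{Additive combinatorics, Davenport constant, finite abelian group, polynomials modulo composite integers, zero-sum free sequence}

\maketitle

\section{Introduction}

Let $G$ be a finite abelian group, written additively.
A {\em sequence} over $G$ is a finite multiset of elements of $G$, which we write as a product $S=s_1\cdots s_k$. The integer $k$ is its {\em length}.
It is a {\em zero-sum sequence} if its elements add up to $0$, and it is {\em zero-sum free} if none of its non-empty subsequences is a zero-sum sequence.
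The {\em Davenport constant} $\DD(G)$ is the least integer $k$ such that no sequence of length $k$ over $G$ is zero-sum free.
It is also the largest length of a minimal zero-sum sequence over $G$.

In this second form, the definition makes sense for subsets of $\ZZ^d$, and Girard and Plagne \cite{GP} recently obtained an exact formula for intervals of integers.
For finite groups, where the subject originates, no general formula is known.
If $G=C_{n_1}\oplus\cdots\oplus C_{n_r}$ with $n_1\mid\cdots\mid n_r$, one has the classical inequality
$$
\DD(G)\geq \DD^*(G)=1+\sum_{i=1}^r(n_i-1).
$$
We call $\delta(G)=\DD(G)-\DD^*(G)$ the {\em excess} of $G$.
Olson \cite{O1,O2} proved that it vanishes for $p$-groups and for groups of rank at most two.
It can be positive in rank four, as shown by Geroldinger and Schneider \cite{GS}.

It is natural to ask whether the formula $\DD=\DD^*$ is at least asymptotically correct when the rank is fixed and the invariant factors grow at the same rate.
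To formulate this, we fix a group $H=C_{h_1}\oplus\cdots\oplus C_{h_s}$, where $1<h_1\mid\cdots\mid h_s$, and we put $\dd^*(H)=\sum_{i=1}^s(h_i-1)$.
For positive integers $n$ and $r\geq s$, we define
$$
G_{n,r}(H)=C_n^{r-s}\oplus C_{nh_1}\oplus\cdots\oplus C_{nh_s}.
$$
Every non-trivial finite abelian group $G$ is of this form, with $n$ its smallest invariant factor and $H=nG$. We have
\begin{equation}
\label{dstar}
\DD^*\big(G_{n,r}(H)\big)=1+r(n-1)+n\,\dd^*(H).
\end{equation}
The question is thus whether the excess of $G_{n,r}(H)$ is $o(n)$.

For the trivial group $H$, Girard \cite{Gi} proved that the answer is positive in every rank.
Gao, Geroldinger, Wang and Zeng \cite{GGWZ} have since shown that $\delta(C_n^r)=0$ as soon as $n$ is large in terms of $r$.
They also proved that $\delta(C_n^r)>0$ if $n$ is not a prime power and $r$ is large in terms of $n$.
Earlier, Mazur \cite{Maz} had shown that the excess of $C_2^{r-1}\oplus C_{2k}$, for odd $k>1$, grows at least logarithmically with $r$; see Liu \cite{Liu} for recent work on groups with many factors $C_2$.

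The first examples of an unbounded excess in fixed rank are due to Wang \cite{W}.
He proved that $\delta(G_{n,r}(H))\geq n\,\delta(H)$ when $r$ is large in terms of $H$, and that $\delta(G_{n,5}(C_3^3\oplus C_6))\geq n$.
These results amplify an excess which is already present in $H$.
They say nothing when $\delta(H)=0$, and in particular nothing about the groups $C_n^{r-1}\oplus C_{kn}$, which are the closest to those of Girard's theorem.

In this paper, we show that no assumption on $\delta(H)$ is needed.
A linear excess appears as soon as two distinct primes divide $|H|$, and its slope is unbounded.
Here is our main result.

\begin{theorem}
\label{main}
Let $H$ be a finite abelian group whose order has $\omega\geq2$ distinct prime divisors.
There exist $c>0$ and $r_0$, depending only on $H$, such that
$$
\DD\big(G_{n,r}(H)\big)\geq \DD^*\big(G_{n,r}(H)\big)+c\,n\left(\frac{\log r}{\log\log r}\right)^{\omega-1}
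$$
for all integers $r\geq r_0$ and $n\geq2$.
\end{theorem}

The essential point is that $c$ and $r_0$ do not depend on $n$.
For instance, given any $K$, there is a single rank $r$ in which the excess of $C_n^{r-1}\oplus C_{6n}$ is larger than $K$ times the exponent of this group, for every $n\geq2$.
Yet, by \cite{GGWZ}, its subgroup $C_n^r$, of index six, has no excess at all when $n$ is large.
The construction is explicit, and we shall see that
\begin{equation}
\label{example}
\delta\big(C_n^{695}\oplus C_{6n}\big)\geq \frac{n-32}{3}.
\end{equation}

The hypothesis $\omega\geq2$ is necessary. To describe the situation, let
$$
\lambda_r(H)=\liminf_{n\to\infty}\frac{\delta\big(G_{n,r}(H)\big)}{n}.
$$
The next proposition is a direct adaptation of Girard's argument \cite{Gi}.

\begin{proposition}
\label{limit}
Let $H$ be a finite abelian group of rank at most $r$.

i) The ratio $\delta(G_{j!,r}(H))/j!$ tends to $\lambda_r(H)$ as $j$ tends to infinity.

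ii) If $H$ is a $p$-group and $p^a$ divides $n$, then $\delta(G_{n,r}(H))\leq c_r\,n/p^a$, where $c_r$ depends only on $r$.
\end{proposition}

Theorem \ref{main} gives the following converse to Olson's theorem. The trivial group is regarded here as a $p$-group.

\begin{corollary}
\label{converse}
Let $H$ be a finite abelian group of rank $s$. The following statements are equivalent:

i) $H$ is a $p$-group for some prime $p$,

ii) for every $r>s$, there is an $n\geq2$ such that $\DD(G_{n,r}(H))=\DD^*(G_{n,r}(H))$,

iii) $\lambda_r(H)=0$ for every $r>s$,

iv) $\lambda_r(H)$ is bounded as a function of $r$.
\end{corollary}

\begin{proof}
If $H$ is a $p$-group, so is $G_{p^a,r}(H)$ for every $a$. Hence i) implies ii) and iii), by Olson's theorem.
Clearly iii) implies iv).
If i) fails, Theorem \ref{main} shows that both ii) and iv) fail.
\end{proof}

Our proof relates the Davenport constant to a problem from circuit complexity.
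Barrington, Beigel and Rudich \cite{BBR} discovered that, modulo an integer with $\omega$ distinct prime divisors, there is a polynomial of degree $O(N^{1/\omega})$ which vanishes at the origin and nowhere else on $\{0,1\}^N$.
We show that such a polynomial, of degree $t$, can be evaluated by the carries which occur when integer vectors are added modulo $n$, each variable being represented by about $n/t$ copies of one vector.
This produces an excess of about $(N/t-\dd^*(H))\,n$.

Two features of the construction have precedents.
Sums of basis elements whose contributions are rounded up occur in Wang's example of rank five \cite{W}.
Coordinates indexed by subsets are used for $n=2$ in \cite{Maz,Liu}.

Our method requires a large rank. It does not decide whether $\DD=\DD^*$ in rank three, nor whether the excess is unbounded in rank four.

The plan is as follows.
Proposition \ref{limit} is proved in Section \ref{seclimit}.
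In Section \ref{seccarries}, we build zero-sum free sequences from sums of carries, and show which polynomials such sums can represent.
Section \ref{secpoly} recalls the polynomials of \cite{BBR}, with a proof.
Theorem \ref{main} and inequality \eqref{example} are established in Section \ref{secproof}; their proofs use no outside result.
Section \ref{secremarks} contains two remarks on what remains open.


\section{Proof of Proposition \ref{limit}}
\label{seclimit}

We use the following theorem of Alon and Dubiner \cite{AD}: for every $r$, there is an integer $c_r$ such that, for all $m\geq1$, any sequence of at least $c_rm$ elements of $C_m^r$ has a zero-sum subsequence of length $m$.

Write $G_n=G_{n,r}(H)$.
The subgroup $mG_{mn}$ of $G_{mn}$ is isomorphic to $G_n$, and the quotient is isomorphic to $C_m^r$.
From any sequence over $G_{mn}$ of length $m(\DD(G_n)-1)+c_rm$, we can thus extract successively $\DD(G_n)$ disjoint subsequences of length $m$ whose sums lie in $mG_{mn}$.
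A non-empty collection of these sums adds up to zero. Therefore
$$
\DD(G_{mn})\leq m\big(\DD(G_n)-1\big)+c_rm .
$$
By \eqref{dstar}, we have $m(\DD^*(G_n)-1)\leq \DD^*(G_{mn})$, so that
\begin{equation}
\label{subadd}
\frac{\delta(G_{mn})}{mn}\leq\frac{\delta(G_n)+c_r}{n}.
\end{equation}

Any given $n$ divides $j!$ for large $j$. It follows that the upper limit of $\delta(G_{j!})/j!$ is at most the right-hand side of \eqref{subadd} for every $n$, hence at most $\lambda_r(H)$.
Its lower limit is at least $\lambda_r(H)$ by definition. This proves i).

If $H$ is a $p$-group, then $\delta(G_{p^a})=0$ by Olson's theorem. Statement ii) is \eqref{subadd} with $n/p^a$ and $p^a$ in place of $m$ and $n$.


\section{Zero-sum free sequences and carries}
\label{seccarries}

From now on, $H$ is a finite abelian group of rank $s$, and $\llbracket a,b\rrbracket$ denotes the set of integers between $a$ and $b$.
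A {\em sum of $d$ carries modulo $n$} is a function from $\ZZ^N$ to $H$ of the form
\begin{equation}
\label{phi}
\Phi(x)=\sum_{j=1}^d\left\lceil\frac{\ell_j(x)}{n}\right\rceil w_j ,
\end{equation}
where $\ell_1,\dots,\ell_d$ are linear forms with integer coefficients and $w_1,\dots,w_d$ belong to $H$.
All our lower bounds come from the next lemma.

\begin{lemma}
\label{basic}
Let $m$ be a positive integer. Assume that the function \eqref{phi} does not vanish at any non-zero point of $\llbracket0,m\rrbracket^N$.
Then
$$
\delta\big(G_{n,r}(H)\big)\geq Nm-n\,\dd^*(H)
$$
for every $r\geq d+s$. If $w_1,\dots,w_d$ generate $H$, this holds for every $r\geq d$.
\end{lemma}

\begin{proof}
In both cases, we may complete $w_1,\dots,w_d$ to a generating family $w_1,\dots,w_r$ of $H$. We set $\ell_j=0$ for $j>d$.
Let $e_1,\dots,e_r$ be the canonical basis of $\ZZ^r$, and let $L$ be the kernel of the homomorphism $\ZZ^r\to H$ which maps $e_j$ to $w_j$.

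Since $\ZZ^r/L$ is isomorphic to $H$, the elementary divisors of $L$ in $\ZZ^r$ are $1,\dots,1,h_1,\dots,h_s$.
Those of $nL$ are therefore $n,\dots,n,nh_1,\dots,nh_s$, and
$$
\ZZ^r/nL\simeq G_{n,r}(H).
$$

Let $v_1,\dots,v_N\in\ZZ^r$ be the vectors defined by the identity $\sum_{i=1}^Nx_iv_i=\sum_{j=1}^r\ell_j(x)e_j$, and consider
$$
S=e_1^{n-1}\cdots e_r^{n-1}\cdot v_1^m\cdots v_N^m .
$$
We claim that the image of $S$ in $\ZZ^r/nL$ is zero-sum free.

Take a subsequence made of $y_j$ copies of $e_j$ and $x_i$ copies of $v_i$, where $0\leq y_j\leq n-1$ and $0\leq x_i\leq m$. Assume that its sum
$$
\sum_{j=1}^r\big(\ell_j(x)+y_j\big)e_j
$$
belongs to $nL$.
Each coordinate $\ell_j(x)+y_j$ is then a multiple of $n$ lying in $\llbracket\ell_j(x),\ell_j(x)+n-1\rrbracket$, so that
\begin{equation}
\label{forced}
\ell_j(x)+y_j=n\left\lceil\frac{\ell_j(x)}{n}\right\rceil .
\end{equation}
Dividing the sum by $n$, we find that $\sum_j\lceil\ell_j(x)/n\rceil e_j$ belongs to $L$, which means that $\Phi(x)=0$.
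By assumption $x=0$, and \eqref{forced} now gives $y_j=0$ for all $j$. The subsequence is empty, as claimed.

Hence $\DD(G_{n,r}(H))\geq1+r(n-1)+Nm$, and we conclude with \eqref{dstar}.
\end{proof}

We now have to represent polynomials as sums of carries.
By a {\em polynomial of degree at most $t$} with values in an abelian group $A$, we shall always mean a function on $\{0,1\}^N$ of the form
$$
P(z)=\sum_{1\leq|J|\leq t}\Big(\prod_{i\in J}z_i\Big)\,a_J\qquad(a_J\in A),
$$
where $J$ runs over subsets of $\{1,\dots,N\}$. In particular, $P(0)=0$.
The number of sets $J$ in this sum will be denoted by $B(N,t)$.
Each of them is the set of entries of some $t$-tuple, hence
\begin{equation}
\label{count}
B(N,t)\leq N^t .
\end{equation}

We treat separately the large and the small values of $n$.

\subsection{The case of large $n$}

For $x\in\ZZ^N$, let $z(x)\in\{0,1\}^N$ be the indicator vector of the set of indices $i$ such that $x_i\neq0$.

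\begin{lemma}
\label{large}
Let $n\geq t\geq1$ and $m=\lfloor n/t\rfloor$. Let $P$ be a polynomial of degree at most $t$ with values in $H$.
There is a sum $\Phi$ of $B(N,t)$ carries modulo $n$ such that
$$
\Phi(x)=P\big(z(x)\big)\qquad\text{for all }x\in\llbracket0,m\rrbracket^N .
$$
\end{lemma}

\begin{proof}
Let $x\in\llbracket0,m\rrbracket^N$ and $z=z(x)$.
If $1\leq|I|\leq t$, the sum $\sum_{i\in I}x_i$ lies between $0$ and $tm\leq n$. Consequently
$$
\left\lceil\frac1n\sum_{i\in I}x_i\right\rceil=1-\prod_{i\in I}(1-z_i).
$$
Let $J$ satisfy $1\leq|J|\leq t$. We expand the product of the factors $z_i=1-(1-z_i)$ for $i \in J$, and use $\sum_{I\subseteq J}(-1)^{|I|}=0$. This gives
$$
\prod_{i\in J}z_i=\sum_{I\subseteq J}(-1)^{|I|}\prod_{i\in I}(1-z_i)
=\sum_{\emptyset\neq I\subseteq J}(-1)^{|I|+1}\left\lceil\frac1n\sum_{i\in I}x_i\right\rceil .
$$
It remains to substitute this identity into $P$ and to collect the terms corresponding to each set $I$.
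\end{proof}

Lemmas \ref{basic} and \ref{large} have the following immediate consequence.

\begin{proposition}
\label{transfer}
Assume that some polynomial of degree at most $t$ with values in $H$ has no zero in $\{0,1\}^N$ other than the origin.
Then, for all $n\geq t$ and $r\geq B(N,t)+s$,
$$
\delta\big(G_{n,r}(H)\big)\geq N\left\lfloor\frac nt\right\rfloor-n\,\dd^*(H).
$$
In particular, $\lambda_r(H)\geq N/t-\dd^*(H)$.
\end{proposition}

\subsection{The case of small $n$}

When $n<t$, we use each vector $v_i$ only once.
Polynomials of arbitrary degree modulo a prime $p$ remain available, unless $n$ is a power of $p$.

\begin{lemma}
\label{top}
Let $n\geq2$ and $j\geq1$ be integers and let $p$ be a prime. Assume that $j\leq n$ or that $n$ is not a power of $p$.
Then there is a linear form $\ell$ with integer coefficients such that, in the multilinear expansion of the function $\lceil\ell(z)/n\rceil$ on $\{0,1\}^j$, the coefficient of $z_1\cdots z_j$ is not divisible by $p$.
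\end{lemma}

\begin{proof}
If $j\leq n$, we take $\ell(z)=z_1+\cdots+z_j$. The function is then $1-\prod_i(1-z_i)$, and the coefficient is $\pm1$.

Suppose now that $j>n$. By assumption, $n$ has a prime divisor $q\neq p$.
For $0\leq a\leq q-1$, we have $a<j$, and we may define
$$
\ell^{(a)}(z)=\frac nq\,\big(-z_1-\cdots-z_a+z_{a+1}+\cdots+z_j\big).
$$
Let $\gamma_a$ be the coefficient of $z_1\cdots z_j$ in $\lceil\ell^{(a)}(z)/n\rceil$.
Put $f(y)=\lceil y/q\rceil$, and let $E$ be the shift operator on functions on $\ZZ$, defined by $(Eg)(y)=g(y+1)$. Then
$$
\gamma_a=\sum_{z\in\{0,1\}^j}(-1)^{j-z_1-\cdots-z_j}\left\lceil\frac{\ell^{(a)}(z)}{n}\right\rceil
=\big((E^{-1}-1)^a(E-1)^{j-a}f\big)(0)=(-1)^a\big((E-1)^jf\big)(-a).
$$

The function $(E-1)f$ is the indicator function of $q\ZZ$.
Therefore $(-1)^a\gamma_a$ is the sum of the coefficients of the monomials $X^b$, with $b\equiv a\pmod q$, in $(X-1)^{j-1}$.
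In other words,
$$
(X-1)^{j-1}\equiv\sum_{a=0}^{q-1}(-1)^a\gamma_aX^a\pmod{X^q-1}.
$$
If $p$ divided every $\gamma_a$, then $X^q-1$ would divide $(X-1)^{j-1}$ in $\FF_p[X]$.
This is impossible, since $X^q-1$ has $q\geq2$ distinct roots in an algebraic closure of $\FF_p$.
One of the forms $\ell^{(a)}$ is thus suitable.
\end{proof}

\begin{lemma}
\label{small}
Let $n\geq2$, and let $g$ be an element of $H$ of prime order $p$. Assume that $t\leq n$ or that $n$ is not a power of $p$.
For any polynomial $P$ of degree at most $t$ with values in $\FF_p$, the function $z\mapsto P(z)g$ coincides on $\{0,1\}^N$ with a sum of $B(N,t)$ carries modulo $n$.
\end{lemma}

\begin{proof}
For each set $I$ with $1\leq|I|\leq t$, let $\ell_I$ be a form in the variables $z_i$, $i\in I$, given by Lemma \ref{top}.
The function $\lceil\ell_I(z)/n\rceil$ vanishes at the origin.
Modulo $p$, it is therefore a linear combination of the monomials $\prod_{i\in J}z_i$ with $\emptyset\neq J\subseteq I$, and the coefficient corresponding to $J=I$ is non-zero.

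These $B(N,t)$ functions are thus obtained from the monomials by an invertible triangular transformation. They form a basis of the space of polynomials of degree at most $t$ with values in $\FF_p$.
We expand $P$ in this basis and multiply by $g$.
\end{proof}


\section{Polynomials vanishing only at the origin}
\label{secpoly}

The content of this section is due to Barrington, Beigel and Rudich \cite{BBR}.
For $z\in\{0,1\}^N$, we write $|z|=z_1+\cdots+z_N$. For a positive integer $q$, we set
$$
P_q(z)=\sum_{j=1}^{q-1}(-1)^{j+1}\binom{|z|}{j},
$$
so that $P_1=0$.
Since $\binom{|z|}{j}$ is the $j$-th elementary symmetric function of $z_1,\dots,z_N$, the function $P_q$ is a polynomial of degree at most $q-1$ with integer values.

\begin{lemma}
\label{bbr}
Let $p_1,\dots,p_\omega$ be distinct primes. For each $i$, let $g_i\in H$ be an element of order $p_i$ and let $q_i\geq1$ be a power of $p_i$.
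Then
$$
\sum_{i=1}^\omega P_{q_i}(z)\,g_i=0
$$
if and only if $q_1\cdots q_\omega$ divides $|z|$.
In particular, if $N=q_1\cdots q_\omega-1$, this happens only for $z=0$.
\end{lemma}

\begin{proof}
The orders of the $g_i$ being distinct primes, the sum vanishes if and only if $p_i$ divides $P_{q_i}(z)$ for every $i$.
It is thus enough to show that, for a power $q$ of a prime $p$, one has $p\mid P_q(z)$ if and only if $q$ divides $|z|$.

Put $y=|z|$. The integer
$$
1-P_q(z)=\sum_{j=0}^{q-1}(-1)^j\binom yj
$$
is the sum of the coefficients of degree less than $q$ in $(1-X)^y$.
As $(1-X)^q=1-X^q$ in $\FF_p[X]$, its class modulo $p$ depends only on the class of $y$ modulo $q$.
This sum is equal to $1$ for $y=0$, and to $(1-1)^y=0$ for $1\leq y\leq q-1$. The result follows.
\end{proof}


\section{Proving Theorem \ref{main}}
\label{secproof}

We first establish an explicit form of the theorem.

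\begin{proposition}
\label{explicit}
Let $p_1,\dots,p_\omega$ be the distinct prime divisors of $|H|$, with $\omega\geq2$, and let $\Pi$ be their product.
Let $t\geq\max_i p_i$ be an integer. Then, for all $n\geq2$ and $r\geq\omega t^{\omega t}+s$,
$$
\delta\big(G_{n,r}(H)\big)\geq\left(\frac{t^{\omega-1}}{2\Pi}-\dd^*(H)-1\right)n .
$$
\end{proposition}

\begin{proof}
For each $i$, we choose an element $g_i\in H$ of order $p_i$. Two cases have to be considered.
\smallskip

\noindent\underline{Case a}: $n\geq t$.
Let $q_i$ be the largest power of $p_i$ not exceeding $t$, so that $q_i>t/p_i$. Put $N=q_1\cdots q_\omega-1$. We have
$$
\frac{t^\omega}{\Pi}-1\leq N\leq t^\omega .
$$
The polynomial of Lemma \ref{bbr} has degree at most $t$ and vanishes only at the origin.
By \eqref{count}, we have $B(N,t)\leq t^{\omega t}$, so that Proposition \ref{transfer} applies.
The required inequality follows, since
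$$
N\left\lfloor\frac nt\right\rfloor\geq\left(\frac{t^\omega}{\Pi}-1\right)\frac{n}{2t}\geq\left(\frac{t^{\omega-1}}{2\Pi}-1\right)n .
$$

\noindent\underline{Case b}: $2\leq n<t$.
The integer $n$ is a power of at most one prime. After renumbering, we may assume that it is not a power of any of $p_2,\dots,p_\omega$.

For $i\geq2$, we define $q_i$ as in Case a. We let $q_1$ be the largest power of $p_1$ not exceeding $n$ (possibly $q_1=1$), so that $q_1>n/p_1$.
The integer $N=q_1\cdots q_\omega-1$ is positive, since $q_2\geq2$, and
$$
\frac{n\,t^{\omega-1}}{\Pi}-1\leq N\leq t^\omega .
$$

We apply Lemma \ref{small} to $P_{q_1}$, whose degree is at most $n$, and to $P_{q_2},\dots,P_{q_\omega}$, whose degrees are at most $t$.
It shows that $\sum_iP_{q_i}(z)g_i$ coincides on $\{0,1\}^N$ with a sum of at most $\omega B(N,t)\leq\omega t^{\omega t}$ carries modulo $n$.
By Lemma \ref{bbr}, this function vanishes only at the origin.
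Lemma \ref{basic}, with $m=1$, gives
$$
\delta\big(G_{n,r}(H)\big)\geq N-n\,\dd^*(H)\geq\left(\frac{t^{\omega-1}}{\Pi}-\dd^*(H)-1\right)n,
$$
which is more than we need.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
For $r$ large, we choose
$$
t=\left\lfloor\frac{\log r}{\omega\log\log r}\right\rfloor .
$$
Then $\log t\leq\log\log r-\log\log\log r$, whence
$$
\omega t\log t\leq\log r-\frac{\log r\,\log\log\log r}{\log\log r},
$$
and $t^{\omega t}=o(r)$. Moreover, $t$ tends to infinity with $r$.
The hypotheses of Proposition \ref{explicit} are therefore satisfied as soon as $r$ is large in terms of $H$.
Since $\omega\geq2$, the term $\dd^*(H)+1$ is negligible compared with $t^{\omega-1}$.
The theorem follows, with any positive constant $c<1/(2\Pi\,\omega^{\omega-1})$.
\end{proof}

For a given group, one can do better by choosing the polynomial by hand.

\begin{proof}[Proof of inequality \eqref{example}]
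There is nothing to prove if $n\leq2$, so we assume $n\geq3$.
Let $H=C_6$, and let $g_2$ and $g_3$ be elements of $H$ of orders $2$ and $3$. On $\{0,1\}^{16}$, we consider
$$
P(z)=P_4(z)\,g_2+\binom{|z|}{3}\,g_3,
$$
which has degree at most $3$.
Its first term vanishes only if $4$ divides $|z|$.
For $|z|=4,8,12,16$, the binomial coefficient is equal to $4,56,220,560$, and none of these numbers is divisible by $3$.
Thus $P$ vanishes only at the origin.

By Lemma \ref{large}, the function $P(z(x))$ coincides on $\llbracket0,\lfloor n/3\rfloor\rrbracket^{16}$ with a sum of
$$
B(16,3)=16+120+560=696
$$
carries modulo $n$.
The coefficients of this sum generate $H$, because $P$ takes the values $g_2$ (for $|z|=1$) and $g_3$ (for $|z|=4$).
Lemma \ref{basic} therefore applies with $r=696$, and yields
$$
\delta\big(C_n^{695}\oplus C_{6n}\big)\geq16\left\lfloor\frac n3\right\rfloor-5n\geq\frac{n-32}{3}.
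$$
\end{proof}


\section{Two remarks}
\label{secremarks}

We do not know the order of magnitude of $\lambda_r(C_6)$, and Proposition \ref{transfer} suggests that a good upper bound will be hard to obtain.
Suppose that a polynomial of degree at most $t$ modulo $6$ vanishes only at the origin of $\{0,1\}^N$. Then
$$
\frac Nt\leq5+\lambda_r(C_6)\qquad\text{for }r=N^t+1 .
$$
Any estimate of the form $\lambda_r(C_6)=O((\log r)^A)$ would thus force $t\geq N^{1/(A+1)-o(1)}$.
The best lower bound for this degree of which we are aware, due to Tardos and Barrington \cite{TB}, is only logarithmic in $N$.

When $H$ is a non-trivial $p$-group, Proposition \ref{limit} shows that the excess of $G_{n,r}(H)$ is $o(n)$ as the power of $p$ dividing $n$ tends to infinity.
For $n$ coprime to $p$, the excess can be positive, as it is for $C_n^3\oplus C_{2n}$ with $n\geq3$ odd \cite{GS}.
We have not been able to decide whether it is always $o(n)$ in that case.

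\end{document}
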